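# How Fast Can Accurate Inference Be for Models with Many Latent Variables?

Claude

*Autonomous unpublished manuscript*

## Abstract

Hybrid variational inference, stochastic EM and their sub-sampling variants learn about latent variables by drawing them from conditional posteriors. We determine how accurate any such method can be. Suppose an adaptive algorithm uses $N$ conditional draws, and estimates a posterior expectation to within $\varepsilon$ under every bounded perturbation of the likelihood of the latent variables. We prove that a tempered Gibbs sampler run for $4N$ steps then has mean absolute error at most $6\varepsilon$. This holds for every model, integrable estimand and budget, with no mixing or regularity conditions. If the algorithm's queries are dominated by the posterior, the ordinary Gibbs sampler suffices. For dominated models we give a formula for the optimal error. We also characterize the cost of posterior simulation up to a logarithmic factor. Two examples follow. When the parameter posterior is Gaussian, hybrid variational inference is at most twice as efficient as Gibbs sampling, and the factor is sharp. For tobit, probit and other conditionally Gaussian log-concave posteriors, the ordinary Gibbs sampler is optimal among all algorithms of this kind, wherever they place their queries.

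**Key Words:** Data augmentation; Instance optimality; Latent variable models; Oracle complexity; Simulated tempering; Variational Bayes.

## 1 Introduction

State space, mixed and discrete choice models usually have likelihoods that cannot be evaluated. It is often easy, however, to simulate their latent variables $z$ given the parameters $\theta$ and the data $y$. The Gibbs sampler of Tanner and Wong (1987) alternates such draws with draws of $\theta$. Other methods pass the same draws to an optimizer (Delyon et al., 1999; Hoffman and Blei, 2015). In particular, Loaiza-Maya, Smith, Nott and Danaher (2022) fit the hybrid variational approximation $q_\lambda(\theta)p(z\mid\theta,y)$ by stochastic gradient ascent. They report accuracy close to that of Markov chain Monte Carlo (MCMC) in a fraction of the time. How much can be gained in this way is part of the trade-off between variational inference and MCMC that Blei et al. (2017) list as an open problem.

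In this paper we answer the question for all methods built from conditional draws, with cost measured by the number of draws. Such a method may use optimization, momentum, interacting particles or any other adaptive rule. We show that, from a warm start, it cannot improve on a suitably tempered Gibbs sampler by more than a universal constant. The comparison holds separately for each model and estimand, and at every finite budget. It therefore covers chains with no spectral gap and estimands with infinite variance.

The proof uses the error of the Gibbs sampler to construct a perturbation of the model. This perturbation moves the estimand by an amount comparable to that error, and the competing algorithm cannot reliably detect it.

We illustrate with two examples. The first is hybrid variational inference when its Gaussian approximation is exact, where the largest possible gain is a factor of two. The second is a class that includes the mixed tobit model with fixed variance parameters. There the minimax cost of inference has the order of the relaxation time of the ordinary Gibbs sampler.

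Section 2 gives the general results and reviews related work. Sections 3 and 4 contain the examples, and Section 5 concludes. All proofs are in Appendix A.

## 2 Methodology

### 2.1 Inference from conditional draws

Let $g(\theta,z)=p(y\mid\theta,z)p(z\mid\theta)p(\theta)$, and let $\pi$ be the posterior of $z$. All spaces are standard Borel, all functions are measurable, and $\mu(f)=\int f\,d\mu$. The posterior expectation of $\varphi(\theta,z)$ equals $\pi(f)$ for $f(z)=E(\varphi\mid z,y)$, so we take $\pi(f)$ as the estimand.

A *query* $a$ returns a fresh draw from a distribution $\pi_a$. Our general results allow any Markov kernel $a\mapsto\pi_a$. Two cases are of most interest.

- *Exact draws.* Here $a=\theta$ and $\pi_a=p(z\mid\theta,y)$.
- *Block draws.* Here $a=(\theta,b,z_{-b})$, and $\pi_a$ keeps $z_{-b}$ fixed and draws $z_b$ from its full conditional. This covers Gibbs sweeps within an optimizer, and sub-sampling of individuals in a panel.

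An algorithm that knew the whole model could report $\pi(f)$ with no draws, so we must say what is unknown. A *perturbation* is a function $\ell(z)$ with values in $[1/2,3/2]$. Replacing $g$ by $\ell g$ changes the posterior and the responses to
$$
\pi^\ell=\frac{\ell\pi}{\pi(\ell)},\qquad \pi_a^\ell=\frac{\ell\pi_a}{\pi_a(\ell)} .
$$
It does not change $p(\theta\mid z,y)$ or $\nabla_\theta\log g$.

An *algorithm* chooses queries sequentially, using past responses and its own randomness, and stops almost surely. It may know the reference model $\ell\equiv1$ completely and may compute without limit, but it learns about $\ell$ only from the responses. Hybrid variational inference with exact or block draws is of this form, because its gradient uses only those draws and $\nabla_\theta\log g$. An estimator $\hat f$ is *$(\varepsilon,\delta)$-accurate* if
$$
\Pr\nolimits_\ell\big(|\hat f-\pi^\ell(f)|>\varepsilon\big)\le\delta\qquad\text{for every perturbation }\ell .
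$$

The *cost* $N<\infty$ is the expected number of queries under the reference model. The *design* is the probability measure $w$ for which $Nw(A)$ is the expected number of those queries that fall in $A$. If $N=0$, any $w$ will do. We write
$$
\mathcal E_w(h)=\int \operatorname{Var}_{\pi_a}(h)\,w(da).
$$

The *posterior design* $w_0$ takes $(\theta,z)$ from the posterior and, for block draws, $b$ uniformly. The *ordinary Gibbs sampler* alternates $a\sim w_0(da\mid z)$ and $z\sim\pi_a$. For exact draws it is the data augmentation sampler.

### 2.2 Estimation of posterior expectations

Given a design $w$, define
$$
\nu=\int\pi_a\,w(da),\qquad \bar\pi=\frac{\pi+\nu}{2},\qquad r=\frac{d\pi}{d\bar\pi}\in[0,2].
$$
Let $w(da\mid z)$ be the conditional law of $a$ under $w(da)\pi_a(dz)$.

> **Algorithm 1: Tempered Gibbs sampler with design $w$**
>
> One step from the state $z$ is as follows.
>
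> (a) With probability $r(z)/2$, *hold* at $z$.
>
> (b) Otherwise generate $a\sim w(da\mid z)$ and move to the response to $a$.
>
> To estimate $\pi(f)$, draw $U$ uniformly from $\{1,\dots,n\}$ and $Z_U\sim\pi$. Run one chain from $Z_U$ to obtain $Z_{U+1},\dots,Z_n$, and an independent one from $Z_U$ to obtain $Z_{U-1},\dots,Z_1$. Return
> $$\hat f_n=\sum_{t=1}^n r(Z_t)f(Z_t)\Big/\sum_{t=1}^n r(Z_t).$$

The algorithm makes at most $n-1$ queries. For exact draws, step (b) multiplies the prior by $w(\theta)/p(\theta\mid y)$, as in simulated tempering (Marinari and Parisi, 1992). If $w=w_0$, then $r\equiv1$ and we have a lazy version of the ordinary Gibbs sampler. The procedure is used unchanged under a perturbation. Its stationary law is then proportional to $\ell\bar\pi$, so the weighted average targets $\pi^\ell(f)$.

Let $e_n(w)=E|\hat f_n-\pi(f)|$ under the reference model. Our main result is the following.

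**Theorem 1 (Instance Optimality).** *Let $f\in L^1(\pi)$ and $0<\delta\le1/4$. Suppose that some algorithm with cost $N$ and design $w$ is $(\varepsilon,\delta)$-accurate.*

*(a) For every $n\ge4N$, we have $e_n(w)\le6\varepsilon$.*

*(b) If $w\le Bw_0$, then the average of $f$ over $n\ge2BN$ consecutive states of the stationary ordinary Gibbs sampler has mean absolute error at most $6\varepsilon$.*

*(c) The median of $\lceil7\log(1/\delta)\rceil$ independent runs of Algorithm 1, of a suitable common length, uses at most $40N$ draws and is within $24\varepsilon$ of $\pi(f)$ with probability at least $1-\delta$.*

*Proof*: See Appendix A.

A starting law bounded by $B'\pi$ multiplies the errors in (a) and (b) by at most $B'$. Since the ordinary Gibbs sampler does not depend on a reference model, part (b) can be applied at every model in turn.

Tempering is needed in general. Let $z$ be uniform on $\{0,1\}$, and let $\theta=z$ with probability $1-\gamma$ and $\theta=2$ otherwise. The query $\theta=2$ returns an exact posterior draw, while the ordinary Gibbs sampler has relaxation time $1/\gamma$.

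The best error over all algorithms has a formula. Define
$$
\Omega_N(f)=\sup\Big\{\operatorname{Cov}_\pi(f,h):\ |h|\le1,\ \ \sup_a\operatorname{Var}_{\pi_a}(h)\le 1/N\Big\}.
$$

**Theorem 2 (Optimal Error).** *Let $f\in L^1(\pi)$ and let $N$ be a positive integer.*

*(a) Every $(\varepsilon,1/4)$-accurate algorithm with cost at most $N$ has $\varepsilon\ge\Omega_N(f)/6$.*

*(b) If $\pi$ and all the $\pi_a$ have densities with respect to one $\sigma$-finite measure, then $\inf_w e_N(w)\le2\,\Omega_N(f)$, where the infimum is over finitely supported designs.*

*Proof*: See Appendix A.

Thus, for exact draws, simulated tempering on a finite ladder of parameter values meets the lower bound within a universal factor.

### 2.3 Posterior simulation

Now suppose the output is a draw of $z$. We measure error by the Hellinger distance $d_H$, where $d_H^2(p,q)=\int(\sqrt p-\sqrt q)^2$. With exact draws, an output of $\theta$ is converted to an output of $z$ by one more query. The relevant condition on a design is the weak Poincaré inequality
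$$
\operatorname{Var}_\pi(h)\le\tau\,\mathcal E_w(h)+\eta^2\qquad\text{for all }|h|\le1. \tag{1}
$$

**Theorem 3 (Cost of Simulation).**

*(a) Suppose an algorithm with cost $N$ and design $w$ has an output law within $\varepsilon$ of $\pi^\ell$ for every $\ell$. Then (1) holds with $\tau=36N$ and $\eta=17\varepsilon$.*

*(b) Suppose (1) holds with $0<\eta<1$, and let $t=\lceil(2+3\tau)\log(1/\eta)\rceil$. Start the chain of Algorithm 1 from $\pi$ and output its state at the $t$th hold. For every $\ell$, the output law is within $2\eta$ of $\pi^\ell$, and the expected number of draws is at most $3t$.*

*Proof*: See Appendix A.

Hence, for small $\varepsilon$, any $\varepsilon$-accurate sampler can be replaced by a tempered Gibbs sampler with error $34\varepsilon$ and cost $O((1+N)\log(1/\varepsilon))$. Both guarantees hold uniformly over the same class of models. If $w\le Bw_0$, then (1) holds for $w_0$ with $\tau=36BN$, and no tempering is needed. Appendix A.4 shows that the logarithm in this comparison cannot be removed.

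### 2.4 Discussion of related results

Kong et al. (2003) treat Monte Carlo integration as a statistical problem with an unknown baseline measure, building on the theory of biased sampling (Gill et al., 1988). Our perturbation model follows that view. The closest earlier work is by Greenwood, McKeague and Wefelmeyer (1998), who derive asymptotic information bounds for estimators computed from the output of a given Gibbs sampler. A factor of about two between the empirical estimator and the bound already appears there, and Theorem 4(a) below is a version of that phenomenon. Theorems 1–3 differ in being non-asymptotic and in allowing the competitor to choose its own queries adaptively.

For independent sampling, Dang et al. (2023) prove that the median of means is optimal for each distribution in a neighborhood sense. Theorem 1 gives a result of this kind for conditional draws. The use of two-point moduli and duality follows Donoho and Liu (1991) and Polyanskiy and Wu (2019), and the optimization over designs is in the spirit of Elfving (1952). The random starting position in Algorithm 1 is the device of Midzuno (1952). Inequalities of the form (1) are studied by Röckner and Wang (2001) and Andrieu et al. (2022). Fotakis et al. (2022) use reweighting to accelerate sampling from pairwise comparisons.

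Existing query lower bounds for sampling and variational inference construct hard instances within a class. See Chatterji et al. (2022), Chewi et al. (2023) and Park et al. (2026) for gradient queries, and Guo et al. (2026) for tempered draws. The bounds here hold at every instance and are matched at that instance.

## 3 Example: Hybrid Variational Inference

The most favourable case for a Gaussian variational family is $p(\theta\mid y)=N(\mu,\Sigma)$, where the hybrid approximation is exact. Let
$$
S=\nabla_\theta\log g(\theta,z)+\Sigma^{-1}(\theta-\mu),\qquad M=E(SS^\top\mid y).
$$
We assume that $M$ is finite and that the usual score identities hold:
$$
E(S\mid\theta,y)=0,\qquad E(\nabla_\theta\log g\mid z,y)=0. \tag{2}
$$
The first is Fisher's identity.

With the variational covariance set to $\Sigma$, the gradient of Loaiza-Maya et al. (2022) for the variational mean $\mu_j$ is $\Sigma^{-1}(\mu-\mu_j)+S_j$. Step sizes $\Sigma/j$ then give
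$$
\mu_{N+1}-\mu=\frac1N\sum_{j=1}^N\Sigma S_j .
$$
The associated asymptotic covariance is $\Sigma M\Sigma$. This is the optimal value for stochastic approximation, which is also attained by averaging (Polyak and Juditsky, 1992).

**Theorem 4 (Factor of Two).** *In each of the two cases below, the average of $f$ over $n$ consecutive states of the stationary ordinary Gibbs sampler has mean squared error at most $\{2V-\operatorname{Var}_\pi(f)\}/n$, for every $n$.*

*(a) The model is arbitrary and $f\in L^2(\pi)$. There are estimators $\hat f^{(N)}$ with cost at most $N$, whose designs converge to $w_0$ in total variation. For every $|h|\le1$, under $\ell_N=1+h/\sqrt N$, they satisfy $\sqrt N\{\hat f^{(N)}-\pi^{\ell_N}(f)\}\Rightarrow N(0,V)$.*

*(b) The draws are exact, $p(\theta\mid y)=N(\mu,\Sigma)$ and (2) holds. For a vector $v$, $f=E(v^\top\theta\mid z,y)$ and $V=v^\top\Sigma M\Sigma v$.*

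*Proof*: See Appendix A.

The constant is sharp. Let $\theta$ be scalar and jointly Gaussian with $z$, and let $F=\operatorname{Var}\{E(\theta\mid z,y)\}/\Sigma$ be the fraction of missing information. Along the Gibbs sampler, $E(\theta\mid z,y)$ is an autoregression with coefficient $F$ and variance $F\Sigma$. Also $M=F/\{(1-F)\Sigma\}$. The asymptotic variances of the variational and Gibbs estimators are therefore
$$
\frac{F\Sigma}{1-F}\qquad\text{and}\qquad\frac{F\Sigma(1+F)}{1-F}.
$$
Variational inference gains exactly the factor $1+F$, which tends to two as the Gibbs sampler slows down.

## 4 Example: Tobit and Other Log-Concave Posteriors

Suppose that $z$ has a log-concave posterior density on a Euclidean space, and that
$$
p(\theta\mid z,y)=N(T(z),\Gamma) \tag{3}
$$
with $T$ affine and $\Gamma$ fixed and positive definite. This holds for the mixed tobit model of Loaiza-Maya et al. (2022) when the variance parameters are fixed. There $\theta$ contains the fixed effects, and $z$ contains the random effects and censored responses. It also holds for probit regression with a Gaussian prior.

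Let $\tau_{\rm rel}=\sup_h\operatorname{Var}_\pi(h)/\mathcal E_{w_0}(h)$ be the relaxation time of the ordinary Gibbs sampler with exact draws. In this class no restriction on the competitor's design is needed.

**Theorem 5 (Log-Concave Posteriors).** *There are universal constants $c,C>0$ with the following property. Consider any model as above with $\tau_{\rm rel}\ge C$, and allow exact and block queries at arbitrary points.*

*(a) There is a function $\varphi(\theta)$ with $|\varphi|\le1$ such that, for $0<\varepsilon\le c$, every $(\varepsilon,1/4)$-accurate estimator of its posterior expectation has cost at least $c\,\tau_{\rm rel}/\varepsilon^2$.*

*(b) Every algorithm that simulates $\theta$ within total variation distance $c$ of its posterior, under every perturbation, has cost at least $c\,\tau_{\rm rel}$.*

*(c) The ordinary Gibbs sampler started from $\pi$ attains both orders, under every perturbation and for every $|\varphi|\le1$.*

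*Proof*: See Appendix A.

The quantity $1-1/\tau_{\rm rel}$ is the squared maximal correlation between $\theta$ and $z$ (Liu et al., 1994). Hence $\tau_{\rm rel}\ge\operatorname{Var}(v^\top\theta\mid y)/v^\top\Gamma v$ for every $v\neq0$.

For an explicit case, take a tobit model with only an intercept $\theta\sim N(0,1)$, unit noise variance and $k$ responses that are all zero. The posterior density is proportional to $\phi(\theta)\Phi(-\theta)^k$. This is the law of the minimum of $k+1$ standard normal variables, whose variance is of order $1/\log k$. Since $\Gamma=1/(k+1)$, every method in Theorem 5 needs at least order $k/\log k$ draws of the latent vector. Slow mixing of data augmentation for imbalanced data is well known (Johndrow et al., 2019; Ascolani and Zanella, 2025). Theorem 5 shows that no other use of the same draws can cure it.

## 5 Discussion

The Dirichlet form $\mathcal E_w$ determines both how quickly a Gibbs sampler moves and how much its conditional draws reveal about the posterior. This is why a simple Markov chain can match every adaptive use of those draws.

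The results have three limits. First, we count only draws of the latent variables. Variational inference can still save time when $p(\theta\mid z,y)$ is hard to sample. This is consistent with the tobit timings of Loaiza-Maya et al. (2022), whose MCMC benchmark updates $\theta$ by random walk Metropolis steps. Second, the comparisons are from a warm start, so optimization may shorten burn-in. Third, we show that good tempering weights exist, but do not show how to find them. This last limit does not affect the statements about the ordinary Gibbs sampler.

We close with a comment on practice. The choice of latent variables should take account of the missing information as well as the ease of drawing them, because an optimizer pays for missing information just as a sampler does. Larger gains require more access to the model than conditional draws provide. Over-relaxation (Adler, 1981) and interweaving (Yu and Meng, 2011) use such access and are not subject to our bounds.

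## Appendix A Proofs

### A.1 Two lemmas

Write $\kappa(\delta)=(1-2\delta)\log\{(1-\delta)/\delta\}$, so that $2\kappa(1/4)=\log3>1$.

**Lemma 1.** *Let $|h|\le1$, $0<s\le1/2$ and $\ell=1+sh$. For an algorithm with cost $N$ and design $w$, the output laws $P_1$ and $P_\ell$ satisfy*
$$
\mathrm{KL}(P_1\|P_\ell)\le\frac{s^2N\,\mathcal E_w(h)}{2(1-s)^2}. \tag{4}
$$
*If the algorithm is $(\varepsilon,\delta)$-accurate with $\delta<1/2$, then*
$$
N\mathcal E_w(h)<2\kappa(\delta)\quad\Longrightarrow\quad\operatorname{Cov}_\pi(f,h)\le6\varepsilon. \tag{5}
$$

*Proof.* Expanding the logarithm to second order about $\pi_a(\ell)$ gives
$$
\mathrm{KL}(\pi_a\|\pi_a^\ell)=\log\pi_a(\ell)-\pi_a(\log\ell)\le\frac{s^2\operatorname{Var}_{\pi_a}(h)}{2(1-s)^2}.
$$
Consider the algorithm's random seed and its first $k$ responses, with a dummy symbol after stopping. By the chain rule, the divergence between their laws is the expected sum of $\mathrm{KL}(\pi_a\|\pi_a^\ell)$ over the queries made so far, under the reference model. Letting $k\to\infty$ and applying data processing proves (4).

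Now take $s=1/2$. Then $\mathrm{KL}(P_1\|P_\ell)\le N\mathcal E_w(h)/2$ and
$$
\pi^\ell(f)-\pi(f)=\frac{\operatorname{Cov}_\pi(f,h)}{2+\pi(h)}. \tag{6}
$$
If the covariance exceeds $6\varepsilon$, this difference exceeds $2\varepsilon$. The event $|\hat f-\pi(f)|\le\varepsilon$ then has probability at least $1-\delta$ under $P_1$ and at most $\delta$ under $P_\ell$. This forces $\mathrm{KL}(P_1\|P_\ell)\ge\kappa(\delta)$, which proves (5). ∎

**Lemma 2.** *Let $Z_1,\dots,Z_n$ be a stationary Markov chain whose kernel $P$ is reversible and positive semidefinite on $L^2(m)$. Write $\bar u=n^{-1}\sum_tu(Z_t)$ and $D(h)=m\{h(h-Ph)\}$. For every $G\in L^1(m)$ there is a function $h$ with*
$$
|h|\le1,\qquad D(h)\le 2/n,\qquad m(Gh)=E|\bar G|.
$$

*Proof.* Let $\xi=\operatorname{sign}(\bar G)$, and define
$$
h(z)=\frac1n\sum_{t=1}^nE(\xi\mid Z_t=z),
$$
choosing a version bounded by one. For every $u\in L^1(m)$ we have $m(uh)=E(\xi\bar u)$. Taking $u=G$ gives the required identity.

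For $u\in L^2(m)$ with spectral measure $\mu_u$ on $[0,1]$,
$$
E\bar u^2=\int\frac1{n^2}\sum_{i,j=1}^nx^{|i-j|}\,\mu_u(dx)\le\frac1n\int\frac{1+x}{1-x}\,\mu_u(dx). \tag{7}
$$
Take $u=h-Ph$. Then $\mu_u(dx)=(1-x)^2\mu_h(dx)$, so $E\bar u^2\le2D(h)/n$. Therefore
$$
D(h)=E(\xi\bar u)\le\{2D(h)/n\}^{1/2},
$$
and $D(h)\le2/n$. ∎

### A.2 Proof of Theorem 1

Let $P$ be the kernel of Algorithm 1. Since $(r/2)\bar\pi=\pi/2$ and $(1-r/2)\bar\pi=\nu/2$,
$$
\bar\pi(u\,Pv)=\tfrac12\pi(uv)+\tfrac12\int\pi_a(u)\pi_a(v)\,w(da).
$$
Thus $P$ is reversible and positive semidefinite on $L^2(\bar\pi)$, with $D=\mathcal E_w/2$.

By reversibility, a stationary path can be generated by drawing $Z_U\sim\bar\pi$ and extending it in both directions. Algorithm 1 draws $Z_U$ from $\pi=r\bar\pi$ with $U$ uniform. Its path therefore has density $\bar r=n^{-1}\sum_t r(Z_t)$ with respect to the stationary path law.

Put $G=r\{f-\pi(f)\}$. Then $\hat f_n-\pi(f)=\bar G/\bar r$, and $\bar G=0$ whenever $\bar r=0$. Hence $e_n(w)$ equals the stationary expectation of $|\bar G|$. Lemma 2 gives a function $h$ with
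$$
|h|\le1,\qquad \mathcal E_w(h)\le4/n,\qquad \operatorname{Cov}_\pi(f,h)=e_n(w). \tag{8}
$$
If $n\ge4N$, then $N\mathcal E_w(h)\le1$, and (5) proves (a).

The ordinary Gibbs kernel is reversible and positive semidefinite on $L^2(\pi)$, with $D=\mathcal E_{w_0}$. Apply Lemma 2 to $G=f-\pi(f)$. The resulting $h$ has $\mathcal E_w(h)\le B\,\mathcal E_{w_0}(h)\le2B/n$, and (5) proves (b).

For (c), take $n=\lfloor2N/\kappa(\delta)\rfloor+1$. By (5) and (8), $e_n(w)\le6\varepsilon$, so one run has error above $24\varepsilon$ with probability at most $1/4$. Let $L=\log(1/\delta)$ and $k=\lceil7L\rceil$. The median fails only if at least half of the $k$ runs fail. By Chernoff's bound this has probability at most $(3/4)^{k/2}\le\delta$. For $\delta\le1/4$ we have $k\le7.73L$ and $\kappa(\delta)\ge0.396L$. The number of draws is at most $2Nk/\kappa(\delta)\le40N$. ∎

### A.3 Proof of Theorem 2

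Write $\Omega=\Omega_N(f)$. Every $h$ in its definition satisfies $N\mathcal E_w(h)\le1$ for every design, so (5) proves (a).

For (b) we use the minimax theorem of Fan (1953). It states that $\inf_w\max_h\Psi=\max_h\inf_w\Psi$ when $h$ ranges over a compact convex set, $w$ ranges over a convex set, and $\Psi$ is concave and upper semicontinuous in $h$ and convex in $w$.

Let $h$ range over the unit ball of $L^\infty$ of the dominating measure, with the weak-* topology. Let $w$ range over finitely supported designs, and put
$$
\Psi(h,w)=\operatorname{Cov}_\pi(f,h)-\tfrac14N\Omega\,\mathcal E_w(h).
$$
The covariance is linear and continuous in $h$. Each variance is convex and lower semicontinuous, because
$$
\operatorname{Var}_{\pi_a}(h)=\sup_{u\in L^2(\pi_a)}\{2\operatorname{Cov}_{\pi_a}(u,h)-\operatorname{Var}_{\pi_a}(u)\}.
$$
So the theorem applies.

Given $h$, let $s=N\sup_a\operatorname{Var}_{\pi_a}(h)$. Rescaling $h$ shows that $\operatorname{Cov}_\pi(f,h)\le\Omega\max(1,\sqrt s)$. Hence
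$$
\inf_w\Psi(h,w)\le\Omega\{\max(1,\sqrt s)-s/4\}\le\Omega .
$$
For every $\zeta>0$ there is therefore one finitely supported $w$ with $\Psi(h,w)\le\Omega+\zeta$ for all $h$. Inserting the function from (8) with $n=N$ gives $e_N(w)\le2\Omega+\zeta$. ∎

### A.4 Proof of Theorem 3

(a) Let $|h|\le1$ and $\ell=1+h/2$. Since $1/2\le\ell\le3/2$,
$$
d_H^2(\pi,\pi^\ell)\ge\frac{\operatorname{Var}_\pi(\sqrt\ell)}{\pi(\ell)}\ge\frac{\operatorname{Var}_\pi(h)}{36}.
$$
The triangle inequality, the bound $d_H^2\le\mathrm{KL}$ and (4) give
$$
d_H(\pi,\pi^\ell)\le2\varepsilon+\{N\mathcal E_w(h)/2\}^{1/2}.
$$
Hence $\operatorname{Var}_\pi(h)\le288\varepsilon^2+36N\mathcal E_w(h)$, which proves (a).

(b) Fix $\ell$. Put $\tilde\pi=\ell\pi$, $\tilde\nu=\ell\nu$, $\tilde m=\tilde\pi+\tilde\nu$ and $\rho=r/2$, so that $\rho\tilde m=\tilde\pi$. Let $K$ be the kernel of step (b) under the perturbation. We have
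$$
\tilde\nu(dz)\,w(da\mid z)=w(da)\,\pi_a(\ell)\,\pi_a^\ell(dz).
$$
Therefore $K$ is reversible with respect to $\tilde\nu$, and its Dirichlet form satisfies
$$
\tilde{\mathcal E}(h):=\tilde\nu\{h(h-Kh)\}=\int\min_c\pi_a\{\ell(h-c)^2\}\,w(da)\ge\tfrac12\mathcal E_w(h). \tag{9}
$$
Likewise
$$
W(h):=\min_c\tilde\pi\{(h-c)^2\}=\pi(\ell)\operatorname{Var}_{\pi^\ell}(h)\le\tfrac32\operatorname{Var}_\pi(h). \tag{10}
$$

The sub-Markov kernel $R=(1-\rho)K$ is symmetric with respect to $\tilde m$, and $\tilde mR=\tilde\nu$. Thus $\tilde\pi=\tilde m-\tilde mR$, and telescoping gives
$$
\sum_{j\ge0}\tilde\pi R^j\le\tilde m. \tag{11}
$$
The expected number of draws before the next hold, integrated against $\tilde\pi$, is consequently at most $\tilde m(1-\rho)=\nu(\ell)\le3/2$. In particular, a hold occurs almost surely. The state at that hold has kernel $Qu=\sum_{j\ge0}R^j(\rho u)$, which is reversible with respect to $\tilde\pi$.

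For $|u|\le1$, the function $h=Qu$ satisfies $|h|\le1$ and $h=\rho u+(1-\rho)Kh$. Multiplying by $h$ and integrating against $\tilde m$ gives $\tilde{\mathcal E}(h)=\tilde\pi\{h(u-h)\}$. Since $\tilde\pi(h)=\tilde\pi(u)$,
$$
W(u)-W(h)=\tilde\pi\{(u-h)^2\}+2\tilde{\mathcal E}(h)\ge2\tilde{\mathcal E}(h).
$$
Combining this with (1), (9) and (10) yields
$$
W(h)\le\tfrac{3\tau}2\{W(u)-W(h)\}+\tfrac32\eta^2 .
$$
Iterating, and dividing by $\pi(\ell)\ge1/2$, gives
$$
\operatorname{Var}_{\pi^\ell}(Q^tu)\le3\eta^2+e^{-2t/(2+3\tau)}\le4\eta^2 .
$$

The density of $\pi$ with respect to $\pi^\ell$ is $\pi(\ell)(4+2u)/3$, where $u=3/(2\ell)-2\in[-1,1]$. The coefficient of $u$ is at most one. By reversibility,
$$
d_H^2(\pi Q^t,\pi^\ell)\le\chi^2(\pi Q^t\|\pi^\ell)\le\operatorname{Var}_{\pi^\ell}(Q^tu)\le4\eta^2 .
$$
Finally, $\pi Q^j\le2\tilde\pi$ for every $j$, so each hold costs at most three draws on average. ∎

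*The logarithm is necessary.* Let $z$ be uniform on $\{0,1\}$. Let $\theta=z$ with probability $1-\gamma$ and $\theta=1-z$ otherwise, where $\gamma<1/24$. Query $\theta=0$ repeatedly, accepting $z=1$ always and $z=0$ with probability $\gamma/(1-\gamma)$. This gives an exact draw from every $\pi^\ell$ at expected cost at most $1/\gamma$.

Now take any design and $\ell=(1/2,3/2)$. By (11), the $\tilde\pi$-mass of runs that change state before the next hold is at most $2\tilde{\mathcal E}(1_{\{1\}})\le3\gamma$. Hence $Q(0,1)+Q(1,0)\le12\gamma$, and the total variation error after $t$ holds is at least $(1-12\gamma)^t/4$. Both states have probability at least $1/4$ after each hold, and $\rho\le1/2$ at one of them. Each hold therefore costs at least $1/8$ of a draw on average. Error $\varepsilon$ thus requires order $\gamma^{-1}\log(1/\varepsilon)$ draws as $\varepsilon\to0$.

### A.5 Proof of Theorem 4

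We first show that, in both cases,
$$
\operatorname{Cov}_\pi(f,h)^2\le V\,\mathcal E_{w_0}(h)\qquad\text{for all bounded }h. \tag{12}
$$

In case (a), take $|h|\le1$. The statistic $\sqrt N\{\hat f^{(N)}-\pi(f)\}$ converges in law to $N(0,V)$ under the reference model, and to $N(\operatorname{Cov}_\pi(f,h),V)$ under $\ell_N$. By (4), the limit superior of the divergence between its two laws is at most $\mathcal E_{w_0}(h)/2$. Lower semicontinuity of the divergence under weak convergence gives (12).

In case (b), the second identity in (2) gives $f-\pi(f)=E(v^\top\Sigma S\mid z,y)$. The first then gives
$$
\operatorname{Cov}_\pi(f,h)=E\big[v^\top\Sigma S\,\{h-E(h\mid\theta,y)\}\,\big|\,y\big].
$$
The Cauchy–Schwarz inequality proves (12).

By continuity, (12) extends to $h\in L^2(\pi)$. Let $P$ be the ordinary Gibbs kernel, $u=f-\pi(f)$ and $h=(1+\zeta-P)^{-1}u$ for $\zeta>0$. Put $I_\zeta=\int(1+\zeta-x)^{-1}\mu_u(dx)$. Then $\operatorname{Cov}_\pi(f,h)=I_\zeta$ and $\mathcal E_{w_0}(h)\le I_\zeta$, so $I_\zeta\le V$. Letting $\zeta\downarrow0$ gives $\int(1-x)^{-1}\mu_u(dx)\le V$. The result follows from (7) and the identity $(1+x)/(1-x)=2/(1-x)-1$. ∎

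### A.6 Proof of Theorem 5

We use two published results. The Poincaré constant of a law is the least $\sigma^2$ such that $\operatorname{Var}(u)\le\sigma^2E|\nabla u|^2$ for all locally Lipschitz $u$.

- A probability measure proportional to $e^{-|x-\theta|^2/2}$ times a log-concave measure has Poincaré constant at most one (Brascamp and Lieb, 1976).
- There is a universal $c_1\in(0,1]$ such that every log-concave density has a finite Poincaré constant $\sigma^2$ and admits a 1-Lipschitz $\psi$ with $E|\psi-E\psi|\ge c_1\sigma$ (Milman, 2009, Theorem 1.5).

After a linear change of $\theta$, assume $\Gamma=I$. Affine images and slices of log-concave laws are log-concave. By (3), the law of $T(z)$ under any exact or block query has the form in the first result. Therefore
$$
\operatorname{Var}_{\pi_a}\{u(T)\}\le\operatorname{Lip}(u)^2\qquad\text{for every query }a. \tag{13}
$$
The posterior of $\theta$ is the law of $T$ plus independent standard Gaussian noise, so it is log-concave. Let $\sigma^2$ be its Poincaré constant.

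For bounded $h$, the function $u(\theta)=\pi_\theta(h)$ has gradient $\operatorname{Cov}_{\pi_\theta}(T,h)$. By (13), $|\nabla u|^2\le\operatorname{Var}_{\pi_\theta}(h)$. Hence
$$
\operatorname{Var}_\pi(h)=\mathcal E_{w_0}(h)+\operatorname{Var}(u)\le(1+\sigma^2)\,\mathcal E_{w_0}(h).
$$
Thus $\sigma^2\ge\tau_{\rm rel}-1$, which is at least $\tau_{\rm rel}/2$ if $C\ge2$.

Take $\psi$ from the second result and put $X=(\psi-E\psi)/\sigma$. Then $EX^2\le1$ and $E|X|\ge c_1$. Let $X'$ be $X$ truncated to $[-1/c_1,1/c_1]$. Since $(|x|-1/c_1)_+\le c_1x^2/4$, we have $E|X-X'|\le c_1/4$, and so $E|X'-EX'|\ge c_1/2$. The function $\varphi=c_1X'$ therefore satisfies
$$
|\varphi|\le1,\qquad\operatorname{Lip}(\varphi)\le1/\sigma,\qquad\operatorname{Var}(\varphi)\ge2c_2,\qquad\text{where }c_2=c_1^4/8.
$$

Now $f=E(\varphi\mid z,y)$ is bounded by one and is a $(1/\sigma)$-Lipschitz function of $T$. The Gaussian Poincaré inequality gives $\operatorname{Var}(\varphi\mid z,y)\le\sigma^{-2}$. Taking $C\ge2/c_2$ and using (13), we obtain
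$$
\operatorname{Var}_\pi(f)\ge c_2,\qquad\sup_a\operatorname{Var}_{\pi_a}(f)\le\sigma^{-2}.
$$

(a) For $\varepsilon\le c_2/7$, take $h=7\varepsilon f/c_2$. Then $\operatorname{Cov}_\pi(f,h)>6\varepsilon$, so (5) forces $N\mathcal E_w(h)>1$. Hence $N\ge c_2^2\sigma^2/(49\varepsilon^2)$.

(b) Take $\ell=1+f/2$. By (6), the posterior mean of $\varphi$ moves by at least $c_2/3$. The two posteriors of $\theta$ are thus at total variation distance at least $c_2/6$. An algorithm with error at most $c_2/24$ has output laws at distance at least $c_2/12$. Pinsker's inequality and (4) bound the square of that distance by $N/(4\sigma^2)$. Hence $N\ge c_2^2\sigma^2/36$.

(c) By (9) and (10) with $w=w_0$, the relaxation time under any perturbation is at most $3\tau_{\rm rel}$. Also $\pi\le3\pi^\ell$. For any $|\varphi|\le1$, (7) shows that the average of $E(\varphi\mid z,y)$ over $n$ states has mean squared error at most $18\tau_{\rm rel}/n$. The same spectral gap gives any fixed total variation accuracy in $O(\tau_{\rm rel})$ steps. ∎

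## References

Adler, S. L. (1981). Over-relaxation method for the Monte Carlo evaluation of the partition function for multiquadratic actions. *Physical Review D* 23.

Andrieu, C., Lee, A., Power, S. and Wang, A. Q. (2022). Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC. *Annals of Statistics* 50.

Ascolani, F. and Zanella, G. (2025). Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression. arXiv:2505.14343.

Blei, D. M., Kucukelbir, A. and McAuliffe, J. D. (2017). Variational inference: a review for statisticians. *Journal of the American Statistical Association* 112.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *Journal of Functional Analysis* 22.

Chatterji, N. S., Bartlett, P. L. and Long, P. M. (2022). Oracle lower bounds for stochastic gradient sampling algorithms. *Bernoulli* 28.

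Chewi, S., de Dios Pont, J., Li, J., Lu, C. and Narayanan, S. (2023). Query lower bounds for log-concave sampling. arXiv:2304.02599.

Dang, T., Lee, J. C. H., Song, M. and Valiant, P. (2023). Optimality in mean estimation: beyond worst-case, beyond sub-Gaussian, and beyond $1+\alpha$ moments. arXiv:2311.12784.

Delyon, B., Lavielle, M. and Moulines, E. (1999). Convergence of a stochastic approximation version of the EM algorithm. *Annals of Statistics* 27.

Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. *Annals of Statistics* 19.

Elfving, G. (1952). Optimum allocation in linear regression theory. *Annals of Mathematical Statistics* 23.

Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences* 39.

Fotakis, D., Kalavasis, A. and Tzamos, C. (2022). Perfect sampling from pairwise comparisons. arXiv:2211.12868.

Gill, R. D., Vardi, Y. and Wellner, J. A. (1988). Large sample theory of empirical distributions in biased sampling models. *Annals of Statistics* 16.

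Greenwood, P. E., McKeague, I. W. and Wefelmeyer, W. (1998). Information bounds for Gibbs samplers. *Annals of Statistics* 26.

Guo, H., Liu, H., Yang, X., Yin, Y. and Zhang, Y. (2026). Optimal simulated annealing for partition function estimation. arXiv:2609.20337.

Hoffman, M. D. and Blei, D. M. (2015). Structured stochastic variational inference. *AISTATS*.

Johndrow, J. E., Smith, A., Pillai, N. and Dunson, D. B. (2019). MCMC for imbalanced categorical data. *Journal of the American Statistical Association* 114.

Kong, A., McCullagh, P., Meng, X.-L., Nicolae, D. and Tan, Z. (2003). A theory of statistical models for Monte Carlo integration. *Journal of the Royal Statistical Society B* 65.

Liu, J. S., Wong, W. H. and Kong, A. (1994). Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. *Biometrika* 81.

Loaiza-Maya, R., Smith, M. S., Nott, D. J. and Danaher, P. J. (2022). Fast and accurate variational inference for models with many latent variables. *Journal of Econometrics* 230. arXiv:2005.07430.

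Marinari, E. and Parisi, G. (1992). Simulated tempering: a new Monte Carlo scheme. *Europhysics Letters* 19.

Midzuno, H. (1952). On the sampling system with probability proportionate to sum of sizes. *Annals of the Institute of Statistical Mathematics* 3.

Milman, E. (2009). On the role of convexity in isoperimetry, spectral gap and concentration. *Inventiones Mathematicae* 177. arXiv:0712.4092.

Park, J. R., Jang, U. and Chen, Y. (2026). Acceleration and its limits in Gaussian variational inference. arXiv:2610.21020.

Polyak, B. T. and Juditsky, A. B. (1992). Acceleration of stochastic approximation by averaging. *SIAM Journal on Control and Optimization* 30.

Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation. arXiv:1902.05616.

Röckner, M. and Wang, F.-Y. (2001). Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. *Journal of Functional Analysis* 185.

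Tanner, M. A. and Wong, W. H. (1987). The calculation of posterior distributions by data augmentation. *Journal of the American Statistical Association* 82.

Yu, Y. and Meng, X.-L. (2011). To center or not to center: that is not the question. *Journal of Computational and Graphical Statistics* 20.
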